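\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Onsager--Machlup functionals of infinite product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
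\subtitle{A necessary and sufficient condition and exact small-ball ratios}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Ayanbayev, Klebanov, Lie and Sullivan conjectured that, on a weighted $\ell^p$ space, the Onsager--Machlup functional of a product of shifted and scaled copies of a continuous, symmetric, strictly unimodal density is the sum of the one-dimensional negative log-densities.
We determine exactly which measures in this class satisfy the conjecture.
For all but lacunary weights, it holds if and only if the negative log-density $q$, normalised by $q(0)=0$, is such that $q(u)/u^2$ is almost decreasing near the origin.
No smoothness is needed.
The lacunary case is also characterised, and whenever the conjecture fails there is no extended Onsager--Machlup functional at all.
The proofs rest on an asymptotic formula for ratios of small-ball probabilities that holds for the whole class, uniformly in the centre.
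For Besov measures with $p>2$, we identify all points at which the ratio has a positive limit and compute that limit, which contains an additional, norm-dependent term.

\smallskip\noindent\textbf{Keywords.}
Besov measures $\bullet$ $\Gamma$-convergence $\bullet$ Onsager--Machlup functional $\bullet$ product measures $\bullet$ small-ball probabilities

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.}
60B11 $\bullet$ 60G50 $\bullet$ 49J45 $\bullet$ 62F15
\end{abstract}

\section{Introduction}

Maximum a posteriori (MAP) estimation seeks the most likely point of a posterior distribution.
On an infinite-dimensional space there is no Lebesgue density to maximise, so points are compared through the masses of small balls around them.
The Onsager--Machlup (OM) functional records the limiting ratios of these masses and takes the place of the negative log-density.
For continuous likelihoods, the OM functional of a posterior is obtained from that of the prior, which makes the prior the main object of study.

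Many priors are product measures.
Let $\mu$ be the law of $(m_k+\gamma_k\xi_k)_{k\in\N}$ on a weighted space $X=\ell^p_\alpha$, where the $\xi_k$ are independent and have a continuous, symmetric density $\rho$ that is strictly decreasing on $[0,\infty)$.
Put $q=\log(\rho(0)/\rho)$ and $h_k=(x_k-m_k)/\gamma_k$.
The natural guess is
\begin{equation}\label{eq:conj}
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(m))}=\exp\Bigl(-\sum_{k\in\N}q(h_k)\Bigr).
\end{equation}
\citet[Theorem~4.10]{AKLS2} proved the following.
\begin{enumerate}[label=(\alph*)]
\item The right-hand side of \eqref{eq:conj} is always an upper bound for the limit superior.
\item Equality holds for $h\in\ell^2$ if $\rho\in C^2(\R)$ and $\rho''\in L^1(\R)$, or if $\mu$ is a Besov measure with $1\le p\le2$.
\end{enumerate}
Their Conjecture~4.12 asserts \eqref{eq:conj} for every such $\mu$ and every $x\in X$.
They single out Besov measures with $p>2$ as a case left open.

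Our first main result, Theorem~\ref{thm:main}, settles this conjecture for each individual measure.
Formula \eqref{eq:conj} holds on all of $X$ if and only if one of two things happens.
Either
\[
q(u)/u^2\le C\,q(v)/v^2\qquad\text{for all }0<v\le u\le1,
\]
or the weights $\gamma_k/\alpha_k$ are lacunary and satisfy an explicit compatibility condition with $q$.
That condition is automatic if $\rho$ is H\"older continuous near $0$.
In all other cases there is a point at which the limit in \eqref{eq:conj} does not exist.
So the smoothness assumption in (b) is unnecessary, but the conjecture is false, even for analytic log-concave densities such as $\rho\propto\exp(-u^4)$.

Our second main result, Theorem~\ref{thm:asymp}, describes the ratio in \eqref{eq:conj} whether or not it converges.
With no further hypothesis, it equals an explicit product of one-dimensional integrals, up to an error that vanishes uniformly in $x$.
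For Besov measures with $p>2$, this leads to the OM functional
\[
\sum_{k\in\N}|h_k|^p+\mathrm{const}\cdot\lim_{N\to\infty}\frac1N\sum_{k\le N}k\,h_k^2
\]
on the largest possible domain containing $m$ (Theorem~\ref{thm:besov}).
The constant is explicit and depends on the norm of $X$.

The mechanism is as follows.
Conditioning on a small ball confines the $k$th coordinate to a window of some width $b_k$.
For each fixed $k$ this width tends to zero, and a shift by $h_k$ then costs $q(h_k)$.
At every radius, however, the later coordinates have windows of intermediate width, where a small shift costs roughly $h_k^2q(b_k)/b_k^2$.
These coordinates decide whether \eqref{eq:conj} holds.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:notation} fixes the setting.
Section~\ref{sec:results} contains the main results, and Section~\ref{sec:closing} some closing remarks.
The more technical proofs are in Appendix~\ref{sec:technical}.

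\section{Overview of related work}\label{sec:related}

The OM functional of a Gaussian measure is classical \citep[Corollary~4.7.8]{Bogachev}.
Its role in Bayesian inverse problems was developed by \citet{DLSV}, \citet{HB} and \citet{AKLS1}; see \citet{KLS} for a classification of the resulting notions of mode.
Besov measures were introduced by \citet{LSS}, and \citet{ABDH} found their OM functional for $p=1$.
\citet[Proposition~2.11]{ADH} bounded the mass of shifted balls from below for $\rho\propto\exp(-|u|^\beta)$ with $1\le\beta\le2$.
The closest result to ours is the theorem of \citet{AKLS2} quoted above, and we know of no later published progress on their conjecture.
Degenerate OM functionals have recently been found for measures of other types, namely the $\Phi^4_3$ measure \citep{GS} and angular central Gaussian measures \citep{LST}.

The method of exponential tilting and Fourier inversion that we use comes from the theory of small deviations of random series.
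\citet{DR} and \citet{Lifshits} expressed the lower tail of a weighted sum of i.i.d.\ positive random variables through its Laplace transform.
\citet{GHT} compared the lower tails for two sequences of weights.
In our problem the shifted summands are not identically distributed, need not have any moments, and must be treated uniformly in the shift.
We therefore give a full proof.
Its new ingredient is a comparison of the shifted and centred characteristic functions, based on the fact that a shift lowers the mass of every symmetric interval.

\section{Preliminaries and notation}\label{sec:notation}

For $1\le p<\infty$ and $\alpha\in\R_{>0}^\N$, the space $X=\ell^p_\alpha$ has norm $\|x\|=(\sum_k|x_k/\alpha_k|^p)^{1/p}$, and $B_r(x)$ denotes its open ball of centre $x$ and radius $r$.

\begin{definition}[\citealp{AKLS1}]\label{def:OM}
Let $\mu$ be a probability measure on $X$ and let $\emptyset\ne E\subseteq\operatorname{supp}\mu$.
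A function $I\colon E\to\R$ is an \textbf{OM functional} for $\mu$ if
\[
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(x'))}=e^{I(x')-I(x)}\qquad\text{for all }x,x'\in E.
\]
If, moreover, this limit is zero whenever $x\notin E$ and $x'\in E$ (property $M(\mu,E)$), we set $I=+\infty$ off $E$ and speak of an \textbf{extended OM functional}.
\end{definition}

The following assumption is in force throughout.
It consists of conditions (A1)--(A3) of \citet{AKLS2}, which are the hypotheses of their conjecture.

\begin{assumption}\label{ass}
The random variables $\xi,\xi_1,\xi_2,\dots$ are i.i.d.\ with a continuous, even density $\rho$ that is strictly decreasing on $[0,\infty)$.
The measure $\mu$ is the law of $(m_k+\gamma_k\xi_k)_{k\in\N}$, where $m\in X$ and $\gamma\in\R_{>0}^\N$, and $\mu(X)=1$.
\end{assumption}

We call $a_k=\gamma_k/\alpha_k$ the \textbf{weights}.
They satisfy $\sum_ka_k^p<\infty$ \citep[Lemma~B.3]{AKLS2}.
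We identify $x\in X$ with the sequence $h_k=(x_k-m_k)/\gamma_k$.
This sequence ranges over $H=\{h:\sum_ka_k^p|h_k|^p<\infty\}$, which contains all bounded sequences.
Set
\[
q(u)=\log\frac{\rho(0)}{\rho(u)},\qquad Q(h)=\sum_kq(h_k),\qquad
R_r(h)=\frac{\mu(B_r(x))}{\mu(B_r(m))}=\frac{\P(\sum_ka_k^p|\xi_k-h_k|^p<r^p)}{\P(\sum_ka_k^p|\xi_k|^p<r^p)}.
\]
The denominator is positive, as one sees by splitting the series into a finite part and an independent, small tail.
Formula \eqref{eq:conj} says that $R_r(h)\to e^{-Q(h)}$.
Note that $Q(h)<\infty$ implies $h_k\to0$.

Let $f(u)=e^{-|u|^p}$. For $b,w>0$ and $v\in\R$, define
\[
\phi(b,v)=\E f\Bigl(\frac{\xi-v}{b}\Bigr),\qquad d(b,v)=\log\frac{\phi(b,0)}{\phi(b,v)},\qquad D_w(h)=\sum_kd(b_k,h_k),\quad b_k=\frac{w}{a_k}.
\]
The symbol $b_k$ always stands for $w/a_k$. By independence,
\begin{equation}\label{eq:laplace}
e^{-D_w(h)}=\frac{\int_X\exp(-\|y-x\|^p/w^p)\,\mu(\mathrm{d}y)}{\int_X\exp(-\|y-m\|^p/w^p)\,\mu(\mathrm{d}y)}>0\qquad(h\in H).
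\end{equation}

For $s>0$ and $v\ge0$ we have
\begin{equation}\label{eq:interval}
\P(|\xi|<s)-\P(|\xi-v|<s)=\int_{s-v}^s\bigl(\rho(u)-\rho(u+v)\bigr)\ud u .
\end{equation}
The derivative in $v$ is $\rho(s-v)-\rho(s+v)$, which is positive for $v>0$.
Thus $|\xi-v|$ increases stochastically with $|v|$.
By coupling, $\phi(b,v)$ is even in $v$ and non-increasing in $|v|$, and $R_r(h)$ is even in each $h_k$ and non-increasing in $|h_k|$.
In particular, $d\ge0$ and $R_r\le1$.

Since $\phi(b,v)=b\int f(u)\rho(v+bu)\ud u$, we have $d(b,v)\to q(v_0)$ as $(b,v)\to(0,v_0)$.
By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\liminf_{w\searrow0}D_w(h)\ge Q(h),\qquad\text{and}\qquad D_w(h)\to Q(h)\ \text{ if $h$ has finite support}.
\end{equation}

Finally, put $S=\sum_ka_k^p|\xi_k|^p$ and define $r(w)$ by
\[
r(w)^p=\frac{\E[Se^{-S/w^p}]}{\E[e^{-S/w^p}]}.
\]
This is the mean of an exponential tilt of a non-degenerate random variable with essential infimum $0$.
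So $r(w)$ is continuous and strictly increasing, and tends to $0$ with $w$.
For small $r$ we write $w(r)$ for the inverse function.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\rho$ and $p$ and may change from line to line.
The symbol $\asymp$ denotes two-sided bounds with such constants.

\section{OM functionals for product measures}\label{sec:results}

\subsection{Exact small-ball ratios}

The first theorem allows us to replace the indicator function of a ball by the product kernel in \eqref{eq:laplace}.

\begin{theorem}[Asymptotics of small-ball ratios]\label{thm:asymp}
Under Assumption~\ref{ass},
\[
\lim_{r\searrow0}\ \sup_{h\in H}\ \bigl|R_r(h)-e^{-D_{w(r)}(h)}\bigr|=0 .
\]
\end{theorem}

The proof is in Section~\ref{sec:proof-asymp}.
To use the theorem, we need one-dimensional estimates for $d$.
Let $g=\rho(0)-\rho$, so that $g\le\rho(0)q$ on $\R$ and $q\le g/\rho(2)$ on $[0,2]$.
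For $0<v\le1$, put
\[
q^*(v)=\sup_{v\le u\le1}\frac{v^2}{u^2}\,q(u),\qquad
\Theta(v)=\sup_{v\le s\le1}\frac{v^2}{s^2}\bigl(g(2s)-g(s)\bigr).
\]
We extend $q^*$ to an even function with $q^*(0)=0$ and $q^*=q$ outside $[-1,1]$.

\begin{lemma}\label{lem:one}
Let $0<v\le1$.
\begin{enumerate}[label=(\alph*)]
\item If $b\ge1$, then $d(b,v)\le Cv^2/b$. If $b\le1$, then
\[
d(b,v)\le C\min(1,v^2/b^2)\int_0^\infty e^{-y}g(v+yb)\ud y .
\]
\item If $v\le s\le1$ and $s\le b\le2s$, then $d(b,v)\ge c\,(v/s)^2(g(2s)-g(s))$.
\item If $b\le v$, then $d(b,v)\ge c\,(q(v+b)-q(v))$.
\item We have $\sup_{b>0}d(b,v)\asymp q^*(v)\asymp q(v)+\Theta(v)$, and $q^*(v)\to0$ as $v\to0$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:proof-one}.
As a first consequence, we find the exact set of points at which \eqref{eq:conj} holds regardless of the weights.

\begin{corollary}\label{cor:point}
Let $h\in H$.
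If $Q(h)=\infty$ or $\sum_kq^*(h_k)<\infty$, then $R_r(h)\to e^{-Q(h)}$.
Otherwise there is a sequence $\alpha'\ge\alpha$ such that, for the balls of $\ell^p_{\alpha'}\supseteq X$, we have $\liminf_{r\searrow0}R_r(h)=0<e^{-Q(h)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:asymp}, it suffices to study $D_w(h)$.
The first claim follows from \eqref{eq:fatou} if $Q(h)=\infty$, and from Lemma~\ref{lem:one}(d) and dominated convergence if $\sum_kq^*(h_k)<\infty$.

Suppose that $Q(h)<\infty=\sum_kq^*(h_k)$, and take $k_0$ with $|h_k|\le1$ for $k\ge k_0$.
For these $k$, choose $b_k^*>0$ with $d(b_k^*,h_k)\ge c\,q^*(h_k)$.
Partition $\{k\ge k_0\}$ into finite blocks $F_n$ with $\sum_{k\in F_n}q^*(h_k)\ge n$, and let $w_n=\min(1/n,\min_{k\in F_n}a_kb_k^*)$.
Replace $a_k$ by $w_n/b_k^*\le a_k$ for $k\in F_n$, which amounts to increasing $\alpha_k$.
For the new weights, $D_{w_n}(h)\ge cn$.
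\end{proof}

If $\rho\in C^2$, then $q^*(v)\asymp v^2$ for $|v|\le1$.
For Besov measures with $p\le2$ we have $q^*=q$.
So Corollary~\ref{cor:point} contains Theorem~4.10 of \citet{AKLS2}.
The uniformity in Theorem~\ref{thm:asymp} also shows that \eqref{eq:conj} is always true in a variational sense.

\begin{corollary}\label{cor:gamma}
For any $r_n\searrow0$, the functionals $-\log R_{r_n}$ $\Gamma$-converge to $Q$ in the topology of $X$.
\end{corollary}

\begin{proof}
If $x^{(n)}\to x$ in $X$, then $h^{(n)}\to h$ coordinatewise, and Fatou's lemma gives $\liminf_nD_{w(r_n)}(h^{(n)})\ge Q(h)$.
Theorem~\ref{thm:asymp} turns this into the $\Gamma$-$\liminf$ inequality.
The truncations $h^{[j]}=(h_1,\dots,h_j,0,\dots)$ converge to $h$ in the topology of $X$, and $-\log R_{r_n}(h^{[j]})\to Q(h^{[j]})\le Q(h)$ for each $j$.
A diagonal choice of $j$ gives a recovery sequence.
\end{proof}

\subsection{Characterisation of the measures that satisfy the conjecture}

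\begin{definition}
For $A\ge1$, let
\[
\omega_A(b)=\sup_{b\le v\le1}\bigl(q(v+b)-Aq(v)\bigr)_+\quad(0<b\le1),\qquad\omega_A(b)=0\quad(b>1),
\]
and let $\Omega(A)=\sup_{w>0}\sum_k\omega_A(w/a_k)$. We consider three conditions.
\begin{enumerate}
\item[(G)] Growth: $q(u)/u^2\le Cq(v)/v^2$ for some $C$ and all $0<v\le u\le1$.
\item[(L)] Lacunarity: $\sup_{t>0}\#\{k:t\le a_k<2t\}<\infty$.
\item[(C)] Compatibility: $\Omega(A)\to0$ as $A\to\infty$.
\end{enumerate}
\end{definition}

Condition (G) says that $q^*\le Cq$.
Condition (L) holds for geometric weights and fails whenever $a_{k+1}/a_k\to1$, in particular for powers of $k$.
Summing over dyadic intervals shows that, under (L), for each $j>0$ there is a constant $C_j$ such that
\begin{equation}\label{eq:lac}
\sum_{k:\,b_k\ge s}b_k^{-j}\le C_js^{-j}\quad\text{and}\quad\sum_{k:\,b_k\le s}b_k^{j}\le C_js^{j}\qquad\text{for all }s,w>0.
\end{equation}

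\begin{theorem}[OM functional of product measures]\label{thm:main}
Under Assumption~\ref{ass}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Formula \eqref{eq:conj} holds for every $x\in X$.
\item The measure $\mu$ has an extended OM functional.
\item Either \textup{(G)} holds, or both \textup{(L)} and \textup{(C)} hold.
\end{enumerate}
In this case $Q$ is an extended OM functional for $\mu$.
Otherwise there is an $h$ with $Q(h)<\infty$ and
\begin{equation}\label{eq:osc}
\liminf_{r\searrow0}R_r(h)<\limsup_{r\searrow0}R_r(h)=e^{-Q(h)} .
\end{equation}
\end{theorem}

\begin{proof}
We show in four steps that each statement is equivalent to
\begin{equation}\label{eq:U}
\lim_{\delta\searrow0}\ \sup\{D_w(h):w>0,\ Q(h)\le\delta\}=0 .
\end{equation}

\step{Step 1. \eqref{eq:U} implies (i), and (i) implies (ii).}
If $Q(h)=\infty$, then $D_w(h)\to\infty$ by \eqref{eq:fatou}.
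If $Q(h)<\infty$, then \eqref{eq:U} shows that $\sum_{k>n}d(b_k,h_k)\to0$ as $n\to\infty$, uniformly in $w$.
Hence $D_w(h)\to Q(h)$.
Theorem~\ref{thm:asymp} now gives (i), and (i) says that $Q$ is an extended OM functional.

\step{Step 2. If \eqref{eq:U} fails, then \eqref{eq:osc} holds for some $h$, and (ii) fails.}
There is an $\eps>0$ such that the supremum in \eqref{eq:U} exceeds $2\eps$ for all $\delta$.
Given $K$, Lemma~\ref{lem:one}(d) shows that the first $K$ coordinates contribute less than $\eps$ to $D_w(h)$ once $Q(h)$ is small enough.
Delete these coordinates and truncate.
For all $K$ and $\delta$, we obtain some $w$ and some $h$ with finite support in $(K,\infty)$ such that
\begin{equation}\label{eq:hump}
\|h\|_\infty\le1,\qquad Q(h)\le\delta,\qquad D_w(h)>\eps .
\end{equation}
On the other hand, for $|v|\le1$ and $w\ge w'>0$,
\begin{equation}\label{eq:tail}
d(w/a_k,v)\le-\log\phi(w'/a_k,1).
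\end{equation}
The right-hand side is summable in $k$, because $\sum_ka_k^p|\xi_k-1|^p<\infty$ almost surely.

We construct finitely supported sequences $h^{(1)},h^{(2)},\dots$ inductively.
Write $\bar h^{(n)}=\sum_{j<n}h^{(j)}$.
By \eqref{eq:fatou}, choose $w_n'<1/n$ such that
\[
|D_w(\bar h^{(n)})-Q(\bar h^{(n)})|\le1/n\qquad\text{for all }w\le w_n'.
\]
By \eqref{eq:tail}, choose $K_n$, beyond the support of $\bar h^{(n)}$, such that $D_w(h')\le\min(\eps,1/n)$ whenever $w\ge w_n'$, $\|h'\|_\infty\le1$ and $h'$ is supported in $(K_n,\infty)$.
Then choose $h^{(n)}$ and $w_n$ as in \eqref{eq:hump}, with $K=K_n$ and $\delta=2^{-n}$.
Necessarily $w_n<w_n'$.

The supports are disjoint, so $h=\sum_nh^{(n)}$ is bounded and satisfies $Q(h)\le1$, and
\[
D_{w_n'}(h)\le Q(h)+2/n,\qquad D_{w_n}(h)\ge Q(\bar h^{(n)})-1/n+\eps\ \longrightarrow\ Q(h)+\eps .
\]
Together with \eqref{eq:fatou} and Theorem~\ref{thm:asymp}, this proves \eqref{eq:osc}.

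Suppose that an extended OM functional existed, with domain $E$.
Since $R_r\le1$, property $M(\mu,E)$ would force $m\in E$.
Then $R_r$ would converge at every point of $X$, contradicting \eqref{eq:osc}.

\step{Step 3. (iii) implies \eqref{eq:U}.}
Let $\delta\le q(1)$ and $Q(h)\le\delta$.
Then $v_k:=|h_k|\le\bar v\le1$, where $q(\bar v)=\delta$.
Under (G), Lemma~\ref{lem:one}(d) gives $D_w(h)\le CQ(h)$, and we are done.

Assume (L) and (C), and let constants depend also on the supremum in (L). Put
\[
\Sigma_w=\sum_k\min(1,v_k^2/b_k^2)\,g(v_k+b_k).
\]
The sum $\sum_k\min(1,v_k^2/b_k^2)\,g(v_k+yb_k)$ is at most $\Sigma_w$ for $y\le1$, and at most $y^2\Sigma_{yw}$ for $y>1$.
Hence Lemma~\ref{lem:one}(a) and \eqref{eq:lac} give
\[
\sup_wD_w(h)\le C\bar v^2+C\sup_w\Sigma_w .
\]
The indices with $b_k\le v_k$ contribute at most $\rho(0)(A\delta+\Omega(A))$ to $\Sigma_w$, for any $A\ge1$.
For the other indices, use $g(v_k+b_k)\le g(v_k)+\nu((v_k,2b_k])$, where $\nu$ is the finite Stieltjes measure of $g$ on $(0,\infty)$.
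By Tonelli's theorem and \eqref{eq:lac}, they contribute at most
\[
\rho(0)\delta+\int\min(\bar v,s)^2\sum_{k:\,b_k\ge s/2}b_k^{-2}\ \nu(\mathrm{d}s)
\le\rho(0)\delta+C\int\min(1,\bar v^2/s^2)\,\nu(\mathrm{d}s).
\]
The last integral tends to zero with $\delta$, by dominated convergence.
Letting $\delta\to0$ and then $A\to\infty$ proves \eqref{eq:U}.

\step{Step 4. \eqref{eq:U} implies (iii).}
Suppose first that (C) fails.
As $\Omega$ is non-increasing, there is an $\eps>0$ with $\Omega(A)>\eps$ for all $A$.
For each $A\ge2$ we can therefore find $w$, a finite set $F$ and numbers $v_k\in[b_k,1]$, $k\in F$, such that
\[
q(v_k+b_k)>Aq(v_k)\quad(k\in F),\qquad\sum_{k\in F}q(v_k+b_k)>\eps .
\]
Taking $F$ minimal makes the sum at most $\eps+q(2)$.
Let $h_k=v_k$ on $F$ and $h_k=0$ elsewhere.
Then $Q(h)\le(\eps+q(2))/A$, whereas Lemma~\ref{lem:one}(c) gives $D_w(h)\ge c\eps/2$.
Since $A$ is arbitrary, \eqref{eq:U} fails.

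Suppose next that both (G) and (L) fail.
By Lemma~\ref{lem:one}(d), $\Theta/q$ is unbounded on $(0,1]$.
So there are $0<v\le s\le1$ for which
\[
B:=\frac{v^2\,(g(2s)-g(s))}{s^2\,q(v)}
\]
is arbitrarily large.
Note that $q(v)\le\rho(0)/B$.
Let $N=\lceil1/(Bq(v))\rceil$.
As (L) fails, some interval $[t,2t)$ contains $a_k$ for at least $N$ indices $k$.
Let $h_k=v$ for $N$ of these indices and $h_k=0$ otherwise, and take $w=2ts$.
Then $s<b_k\le2s$ on the support of $h$, and Lemma~\ref{lem:one}(b) gives
\[
D_w(h)\ge cNBq(v)\ge c,\qquad\text{whereas}\qquad Q(h)=Nq(v)\le\frac{1+\rho(0)}{B}.
\]
Again \eqref{eq:U} fails.
Thus \eqref{eq:U} implies (C) and at least one of (G) and (L).
\end{proof}

The criterion simplifies in the cases of practical interest.

\begin{corollary}\label{cor:criteria}
\begin{enumerate}[label=(\alph*)]
\item For given $\rho$ and $p$, formula \eqref{eq:conj} holds on $X$ for all $\alpha,\gamma,m$ allowed by Assumption~\ref{ass} if and only if \textup{(G)} holds.
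\item Suppose that, near $0$, either $\rho$ is H\"older continuous or $q(2v)\le Cq(v)$. Then \eqref{eq:conj} holds on $X$ if and only if \textup{(G)} or \textup{(L)} holds.
\item If $q(v)\asymp|v|^\beta$ near $0$, then \eqref{eq:conj} holds on $X$ if and only if $\beta\le2$ or \textup{(L)} holds.
\item If $\rho$ is $C^2$ near $0$, then \eqref{eq:conj} holds on $X$ if and only if $\rho''(0)\ne0$ or \textup{(L)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), we only need admissible weights that violate (L).
For each $n$, take $n$ weights equal to $t_n$, where $t_n>0$ is so small that $n\P(t_n^p|\xi|^p>4^{-n})\le2^{-n}$.
The Borel--Cantelli lemma gives $\mu(X)=1$.

For (b), we show that (L) implies (C).
If $b\le v\le1$ and $q(v+b)>Aq(v)$, then $q(v)<q(2)/A$.
Hence $b\le v\le\delta_A$, where $\delta_A\to0$ as $A\to\infty$.
In the doubling case this gives $\omega_A=0$ for large $A$.
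If $\rho$, and hence $q$, is $j$-H\"older near $0$, it gives $\omega_A(b)\le Cb^j\mathbf 1_{\{b\le\delta_A\}}$ for large $A$.
Then $\Omega(A)\to0$ by \eqref{eq:lac}.

Parts (c) and (d) follow from (b).
For (d), note that $q(v)/v^2\to-\rho''(0)/(2\rho(0))$ as $v\to0$.
\end{proof}

\begin{example}[Condition (C) cannot be omitted]
Let $a_k=2^{-k}$ and $\rho\propto e^{-q}$.
Here $q$ is even, $q(0)=0$, and $q$ interpolates linearly between the values
\[
q(2^{-n})=\frac1{n!}\quad(n\ge2),\qquad q\bigl(2^{-n}+2^{-n-n!}\bigr)=\frac{n}{2\,n!}\quad(n\ge3),
\]
with slope $1$ on $[1/4,\infty)$.
Assumption~\ref{ass} and (L) hold.
For $n\ge3$ and $2^{-n-n!}\le b\le2^{-n}$, we have $\omega_A(b)\ge(n/2-A)/n!$.
For small $w$, at least $n!$ of the $b_k$ lie in this range.
So $\Omega(A)=\infty$ for all $A$, and (C) fails.
Condition (G) fails too, because it implies $\omega_A=0$ for large $A$.
Hence $\mu$ has no extended OM functional.
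\end{example}

\begin{remark}
If $X$ is embedded isometrically in a Banach space by a synthesis operator, then ball masses are preserved on the closed range, and small balls centred elsewhere are null \citep[Lemma~4.5]{AKLS2}.
Theorem~\ref{thm:main} therefore applies equally to the corresponding random series.
It also identifies exactly which measures have an OM functional of the form assumed in the $\Gamma$-convergence theorem of \citet[Theorem~4.14]{AKLS2}.
\end{remark}

\subsection{Application to Besov measures}

In the setting of \citet[Section~4.3]{AKLS2}, a Besov measure has $\rho(u)\propto e^{-|u|^p}$, and $\gamma_k$ is a power of $k$ fixed by the smoothness and the dimension.
The ambient space has $\alpha_k=\gamma_kk^{(1+\eta)/p}$ for some $\eta>0$.
Thus
\begin{equation}\label{eq:besov}
q(u)=|u|^p,\qquad a_k^p=k^{-1-\eta},\qquad Q(h)=\|h\|_{\ell^p}^p .
\end{equation}
We treat the remaining case $p>2$.
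Define
\[
J=\frac{p^2\,\Gamma(2-1/p)}{\Gamma(1/p)},\qquad\Psi(t)=\frac J2\,t\,(1+t)^{2/p-2},\qquad W_w(h)=\sum_k\Psi(w^{-p}k^{-1-\eta})\,h_k^2 .
\]
The number $J$ is the Fisher information of $\rho$.
The function $\Psi$ is bounded and vanishes at infinity.

\begin{lemma}\label{lem:besov}
Let $\rho\propto e^{-|u|^p}$ with $p>2$.
For every $\eps>0$ there is a $C_\eps$ such that
\[
|d(b,v)-\Psi(b^{-p})v^2|\le\eps\,\Psi(b^{-p})v^2+C_\eps|v|^p\qquad\text{for all }b>0,\ |v|\le1 .
\]
\end{lemma}

The proof is in Section~\ref{sec:proof-besov}.

\begin{theorem}[OM functional of Besov measures with $p>2$]\label{thm:besov}
Let $\mu$ satisfy \eqref{eq:besov} with $p>2$, and let $h\in H$.
\begin{enumerate}[label=(\alph*)]
\item If $h\notin\ell^p$, then $R_r(h)\to0$. If $h\in\ell^p$, then
\[
R_r(h)-\exp\bigl(-\|h\|_{\ell^p}^p-W_{w(r)}(h)\bigr)\to0\qquad\text{as }r\searrow0.
\]
\item The ratio $R_r(h)$ has a positive limit if and only if $h\in\ell^p$ and
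\[
\kappa(h)=\lim_{N\to\infty}\frac1N\sum_{k\le N}k\,h_k^2
\]
exists and is finite. The limit is then $e^{-I(h)}$, where
\begin{equation}\label{eq:besovOM}
I(h)=\|h\|_{\ell^p}^p+\frac{p^3\,\Gamma(2-1/p)}{2(p-2)\,\Gamma(1/p)}\cdot\frac{\kappa(h)}{1+\eta}.
\end{equation}
\item The set of these $h$ is the largest set containing $m$ on which $\mu$ has an OM functional, and $I$ is such a functional. There is no extended OM functional.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $h\notin\ell^p$ is contained in Corollary~\ref{cor:point}.
Let $h\in\ell^p$ and $0<\eps\le1/2$.
Choose $n$ such that $|h_k|\le1$ for $k>n$ and $(1+C_\eps)\sum_{k>n}|h_k|^p\le\eps$.
For $k\le n$ we have $d(b_k,h_k)\to|h_k|^p$ and $\Psi(b_k^{-p})\to0$ as $w\to0$.
Applying Lemma~\ref{lem:besov} for $k>n$, we get, for small $w$,
\[
\bigl|D_w(h)-\|h\|_{\ell^p}^p-W_w(h)\bigr|\le\eps\,(W_w(h)+2).
\]
Therefore
\[
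\bigl|e^{-D_w(h)}-e^{-\|h\|_{\ell^p}^p-W_w(h)}\bigr|\le\eps\,(W_w(h)+2)\,e^{1-W_w(h)/2}\le C\eps,
\]
and Theorem~\ref{thm:asymp} gives the claim.

(b) By (a), we must decide, for $h\in\ell^p$, when $W_w(h)$ has a finite limit.
Put $\vartheta=1-2/p$, $\lambda=w^{-p}$ and $\tau=(1+\eta)\vartheta$. Then
\[
W_w(h)=\frac J2\,\lambda\int_0^\infty\frac{\mathrm{d}U(y)}{(y+\lambda)^{1+\vartheta}},\qquad U(y)=\sum_{k^{1+\eta}\le y}k^\tau h_k^2 .
\]
We use Karamata's theorem for Stieltjes transforms \citep[Theorem~1.7.4]{BGT} in the following form.
If $U$ is non-decreasing with $U(0)=0$, $\vartheta>0$ and $0\le L<\infty$, then
\[
\lim_{\lambda\to\infty}\lambda\int_0^\infty\frac{\mathrm{d}U(y)}{(y+\lambda)^{1+\vartheta}}=L\quad\iff\quad\lim_{y\to\infty}y^{-\vartheta}U(y)=L .
\]
Thus $W_w(h)\to JL/2$ if and only if $N^{-\tau}V_\tau(N)\to L$, where $V_\tau(N)=\sum_{k\le N}k^\tau h_k^2$.
For any $\tau,\tau'>0$, partial summation gives
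\[
V_{\tau'}(N)=N^{\tau'-\tau}V_\tau(N)-(\tau'-\tau)\int_1^Ny^{\tau'-\tau-1}V_\tau(y)\ud y .
\]
So $\tau N^{-\tau}V_\tau(N)\to\kappa<\infty$ implies $\tau'N^{-\tau'}V_{\tau'}(N)\to\kappa$.
Consequently $W_w(h)$ has a finite limit exactly when $\kappa(h)$ exists and is finite.
The limit is $J\kappa(h)/(2\tau)$, which is the second term of \eqref{eq:besovOM}.

(c) This follows from (b), Definition~\ref{def:OM} and Corollary~\ref{cor:criteria}(c).
\end{proof}

\begin{example}
For $h\in\ell^2$, Kronecker's lemma gives $\kappa(h)=0$, so \eqref{eq:conj} holds.
For $h_k=k^{-1/2}$ we have $h\in\ell^p$ and $\kappa(h)=1$.
Here the limit in \eqref{eq:conj} exists, but it is smaller than conjectured and depends on $\eta$.
For $h_k=k^{-\beta}$ with $1/p<\beta<1/2$, the terms with $N\le k\le2N$, where $N=w^{-p/(1+\eta)}$, show that $W_w(h)\to\infty$.
Here the limit is zero although $Q(h)<\infty$.
\end{example}

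\section{Closing remarks}\label{sec:closing}

Theorem~\ref{thm:main} decides the conjecture of \citet{AKLS2} for every measure in the class for which it was posed.
For non-lacunary weights the answer depends only on the shape of $\rho$ near its mode.
It does not depend on $p$, on the tails of $\rho$, or on its smoothness.
When the conjecture fails, Theorem~\ref{thm:asymp} still gives the small-ball ratios, and their negative logarithms still have the conjectured functional as their $\Gamma$-limit.

Our argument uses the fact that $\|x\|^p$ is a sum over coordinates.
It does not cover weighted supremum norms or norms that couple the coordinates, and we make no claim about the correct criterion for those.
It would be interesting to know whether (G) is sufficient for every norm that is invariant under sign changes of the coordinates and has finite cotype.

\appendix
\section{Technical supporting results}\label{sec:technical}

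\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:proof-one}

For $0\le v\le1$ we have
\begin{equation}\label{eq:phi}
\phi(b,v)\asymp\min(1,b).
\end{equation}
Indeed, $2e^{-1}\rho(2)b\le\phi(b,v)\le Cb$ if $b\le1$, and $\phi(1,1)\le\phi(b,v)\le1$ if $b\ge1$.
It follows that $d(b,v)\asymp(\phi(b,0)-\phi(b,v))/\min(1,b)$.
Let $\nu$ be the Stieltjes measure of $g$ on $(0,\infty)$.
It has mass $\rho(0)$, and $\rho(u)=\nu((|u|,\infty))$.
By Fubini's theorem,
\begin{equation}\label{eq:K}
d(b,v)\asymp\max(1,b)\int K(t/b,v/b)\,\nu(\mathrm{d}t),
\end{equation}
where, for $t,z>0$,
\begin{align*}
K(t,z)=\int_{-t}^t\bigl(f(u)-f(u-z)\bigr)\ud u&=\int_{t-z}^t\bigl(f(u)-f(u+z)\bigr)\ud u\\
&=-\int_{-z}^z(z-|y|)f'(t+y)\ud y .
\end{align*}
As in \eqref{eq:interval}, $K\ge0$.

(a) Since $f(u)+|f'(u)|\le Ce^{-|u|}$ almost everywhere, the last two expressions give
\[
K(t,z)\le C\min(1,z^2)\,e^{-(t-z)_+}.
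\]
For $b\ge1$, bound the exponential by $1$ in \eqref{eq:K}.
For $b\le1$, use
\[
\int e^{-(t-v)_+/b}\,\nu(\mathrm{d}t)=\int_0^\infty e^{-y}g(v+yb)\ud y .
\]

(b) For $t\in(s,2s]$ we have $t/b\in[1/2,2]$ and $v/b\le\min(1,t/b)$.
Also $-f'\ge0$ on $(0,\infty)$, and $-f'\ge c$ on $[1/2,3]$.
The last expression for $K$ gives $K(t/b,v/b)\ge cv^2/b^2$.
Integrate over $t\in(s,2s]$ in \eqref{eq:K}.

(c) Let $t\in(v,v+b]$ and $y=(t-v)/b\in(0,1]$.
Since $v/b\ge1$,
\[
K(t/b,v/b)\ge\int_y^{y+1}\bigl(f(u)-f(u+1)\bigr)\ud u\ge c .
\]
Thus $d(b,v)\ge c(\rho(v)-\rho(v+b))\ge c\rho(2)(q(v+b)-q(v))$.

(d) We have $v^2\le q^*(v)/q(1)$.
As $g$ is bounded, it follows that $g(u)\le C(u/v)^2q^*(v)$ for all $u\ge v$.
Moreover $\min(1,v^2/b^2)(1+yb/v)^2\le(1+y)^2$.
So (a) gives $\sup_bd(b,v)\le Cq^*(v)$.
Part (b) and the limit $b\to0$ give $q(v)+\Theta(v)\le C\sup_bd(b,v)$.
Finally, for $v\le u\le1$, choose $n\ge0$ with $u\le2^nv<2u$. Then
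\[
g(u)\le g(v)+\sum_{j=0}^{n-1}\bigl(g(2^{j+1}v)-g(2^jv)\bigr)\le g(v)+\frac43\,\frac{u^2}{v^2}\,\Theta(v),
\]
so $q^*(v)\le C(q(v)+\Theta(v))$.
The last claim follows from $q^*(v)\le\max(q(\sqrt v),v\,q(1))$.
\qed

\subsection{Proof of Theorem~\ref{thm:asymp}}\label{sec:proof-asymp}

Fix $M>0$. In this proof, constants may also depend on $M$.
Let $w$ be small and $r=r(w)$.
In Steps 1--4 we assume that $h\in H$ satisfies $D_w(h)\le M$.
Put
\[
Y_k^h=\frac{|\xi_k-h_k|^p}{b_k^p},\qquad T^h=\sum_kY_k^h,\qquad
\chi_k^h(\theta)=\frac{\E e^{(i\theta-1)Y_k^h}}{\E e^{-Y_k^h}},\qquad\chi^h=\prod_k\chi_k^h .
\]
Thus $\chi^h$ is the characteristic function of the law of $T^h$ tilted by $e^{-T^h}$.
Let $Z_k$ be independent random variables with characteristic functions $\chi_k^0$.
Their sum has the tilted law of $T^0$.
It has finite variance $\sigma^2$ and, by the definition of $r(w)$, mean $y=r^p/w^p$.
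Finally, let
\[
\beta_k=\E Z_k^2,\qquad e_k=1-e^{-d(b_k,h_k)},
\]
so that $\sum_ke_k\le M$ and $1-e_k\ge e^{-M}$.

\step{Step 1. The centred factors.}
The density of $Z_k$ is $e^{-z}\psi(z)$, where $\psi(z)\propto z^{1/p-1}\rho(b_kz^{1/p})$ is decreasing on $(0,\infty)$.
Hence $\E[Z_k^3;Z_k>1]\le C\psi(1)\le C\,\E[Z_k^2;Z_k\le1]$, and so
\begin{equation}\label{eq:moments}
\beta_k\le C\,\E\min(1,Z_k^2)\le C,\qquad\E Z_k^3\le C\beta_k .
\end{equation}
By Khinchin's theorem \citep[Section~V.9]{Feller}, a random variable with a decreasing density on $(0,\infty)$ is distributed as $UV$, where $V>0$ and $U$ is an independent uniform variable on $(0,1)$.
Apply this to $Z_k$ and condition on $V$.
First, $\operatorname{Var}Z_k\ge\E V^2/12=\beta_k/4$, so $\sum_k\beta_k\asymp\sigma^2$.
Second, since $V\ge UV$,
\begin{equation}\label{eq:cf}
|\chi_k^0(\theta)|\le\E\Bigl|\frac{\sin(\theta V/2)}{\theta V/2}\Bigr|\le1-c\min(1,\theta^2)\,\E\min(1,Z_k^2)\le e^{-c\beta_k\min(1,\theta^2)} .
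\end{equation}
Restricting the integral that defines $\beta_k$ to $|\xi|\le b_k$ gives
\begin{equation}\label{eq:beta}
\beta_k\ge c\,\frac{b_k\,\rho(b_k)}{\phi(b_k,0)} .
\end{equation}
By \eqref{eq:phi}, $\beta_k\ge c$ whenever $b_k\le1$.
Therefore $\sigma\to\infty$ as $w\to0$.

\step{Step 2. Comparison of the shifted and centred factors.}
By \eqref{eq:interval},
\[
\Delta_k(z):=\frac{\P(Y_k^0<z)-\P(Y_k^h<z)}{\phi(b_k,0)}\ge0 .
\]
For $Y\ge0$ and $\operatorname{Re}\zeta>0$, we have $\E e^{-\zeta Y}=\zeta\int_0^\infty e^{-\zeta z}\,\P(Y<z)\ud z$.
Taking $\zeta=1$ gives $e_k=\int_0^\infty e^{-z}\Delta_k(z)\ud z$.
Taking $\zeta=1-i\theta$ then gives
\[
(1-e_k)(\chi_k^h-\chi_k^0)=e_k(\chi_k^0-1)+\int_0^\infty\bigl(1-(1-i\theta)e^{i\theta z}\bigr)e^{-z}\Delta_k(z)\ud z .
\]
Since $|\chi_k^0(\theta)-1|\le|\theta|\,\E Z_k\le C|\theta|$, we obtain the two bounds
\begin{align}
|\chi_k^h-\chi_k^0|&\le Ce_k(1+|\theta|),\label{eq:diff1}\\
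|\chi_k^h-\chi_k^0|&\le C|\theta|\Bigl(e_k+\int_0^\infty ze^{-z}\Delta_k(z)\ud z\Bigr).\label{eq:diff2}
\end{align}
We claim that
\begin{equation}\label{eq:Delta}
\Delta_k(z)\le Cz^{1/p}(\beta_k+e_k)\qquad\text{for }z\ge2^p .
\end{equation}
Write $b=b_k$, $v=|h_k|$ and $s=bz^{1/p}\ge2b$.
The numerator of $\Delta_k(z)$ is then \eqref{eq:interval}.
There are three cases.
\begin{itemize}
\item If $b\le1$, the numerator is at most $2s\rho(0)$, while $\phi(b,0)\ge cb$ and $\beta_k\ge c$.
\item If $b>1$ and $v\le b$, the numerator is at most $v\rho(s-v)\le b\rho(b)$, and \eqref{eq:beta} applies.
\item If $b>1$ and $v>b$, then $\Delta_k\le1/\phi(1,0)$ and $e_k\ge\phi(b,0)-\phi(b,b)\ge c$.
Indeed, the last difference is positive and continuous in $b\ge1$, and tends to $1-e^{-1}$ as $b\to\infty$.
\end{itemize}
This proves \eqref{eq:Delta}.
For large $\sigma$, splitting the integrals at $z=4\log\sigma$ gives
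\[
\sum_k\int_0^\infty ze^{-z}\Delta_k(z)\ud z\le4M\log\sigma+C(\sigma^2+M)\int_{4\log\sigma}^\infty z^2e^{-z}\ud z\le C\log\sigma .
\]
By \eqref{eq:diff2},
\begin{equation}\label{eq:sumdiff}
\sum_k|\chi_k^h(\theta)-\chi_k^0(\theta)|\le C|\theta|\log\sigma .
\end{equation}

\step{Step 3. Integral bounds.}
From \eqref{eq:cf}, \eqref{eq:diff1} and $\beta_k\le C$,
\begin{equation}\label{eq:max}
\max(|\chi_k^0|,|\chi_k^h|)\le\exp\bigl(-c\beta_k\min(1,\theta^2)+Ce_k(1+|\theta|)\bigr).
\end{equation}
Replace the factors of $\chi^0$ by those of $\chi^h$ one at a time.
Omitting one factor from the product of the bounds \eqref{eq:max} costs at most a constant, so \eqref{eq:sumdiff} yields
\begin{equation}\label{eq:small}
|\chi^h(\theta)-\chi^0(\theta)|\le C|\theta|\,e^{-c\sigma^2\theta^2}\log\sigma\qquad(|\theta|\le1).
\end{equation}
For a sufficiently small constant $c_1$, \eqref{eq:max} also gives $|\chi^h(\theta)|\le Ce^{-c\sigma^2}$ for $1\le|\theta|\le c_1\sigma^2$.

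For larger $\theta$, consider an index with $b_k\le1$. Then
\[
\chi_k^h(\theta)=\frac{b_k}{\phi(b_k,h_k)}\int e^{(i\theta-1)|u|^p}\rho(h_k+b_ku)\ud u ,
\]
and the prefactor is at most $C$ because $\phi(b_k,h_k)\ge e^{-M}\phi(b_k,0)$.
The superlevel sets of $\rho(h_k+b_k\,\cdot)$ are intervals.
By the layer-cake formula, $|\chi_k^h(\theta)|$ is therefore at most $C$ times the supremum, over intervals $F$, of $|\int_Fe^{(i\theta-1)|u|^p}\ud u|$.
This supremum is at most $C|\theta|^{-1/p}$.
To see this, substitute $z=|u|^p$ on each half-line and estimate the part $z\le1/|\theta|$ trivially.
On the rest, apply the second mean value theorem with the decreasing function $z^{1/p-1}e^{-z}$.

For small $w$ there are at least $\lceil2p\rceil$ indices with $b_k\le1$, so $|\chi^h(\theta)|\le C\theta^{-2}$ for $|\theta|\ge1$.
We use this bound for $|\theta|>c_1\sigma^2$.
Combining the three ranges, and noting that the bounds also apply to $h=0$, we get
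\begin{equation}\label{eq:L1}
\int_{|\theta|\ge1}|\chi^h|\ud\theta\le\frac C{\sigma^2},\qquad\int_\R|\chi^h-\chi^0|\ud\theta\le\frac{C\log\sigma}{\sigma^2}.
\end{equation}

\step{Step 4. Inversion.}
Since $\chi^h$ is integrable, the tilted law of $T^h$ has density $t\mapsto(2\pi)^{-1}\int\chi^h(\theta)e^{-i\theta t}\ud\theta$.
Undoing the tilt and integrating over $t<y$ gives
\[
\mu(B_r(x))=\P(T^h<y)=\frac{e^y\,\E e^{-T^h}}{2\pi}\,A_h,\qquad A_h=\int_\R\frac{\chi^h(\theta)e^{-i\theta y}}{1-i\theta}\ud\theta .
\]
Thus $R_r(h)=e^{-D_w(h)}A_h/A_0$.

By \eqref{eq:moments}, $\sum_k\E|Z_k-\E Z_k|^3\le C\sigma^2=o(\sigma^3)$.
Lyapunov's central limit theorem, applied to sufficiently long partial sums, gives $\chi^0(\theta/\sigma)e^{-i\theta y/\sigma}\to e^{-\theta^2/2}$ as $w\to0$.
By \eqref{eq:cf}, this function is dominated by $e^{-c\theta^2}$ on $|\theta|\le\sigma$.
By \eqref{eq:L1}, the remaining range contributes $O(1/\sigma)$ to $\sigma A_0$.
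Hence $\sigma A_0\to\sqrt{2\pi}$.
The second bound in \eqref{eq:L1} now shows that, uniformly over $h$ with $D_w(h)\le M$,
\begin{equation}\label{eq:relative}
R_r(h)=e^{-D_w(h)}\Bigl(1+O\Bigl(\frac{\log\sigma}{\sigma}\Bigr)\Bigr).
\end{equation}

\step{Step 5. The remaining centres.}
Suppose that $D_w(h)>M$.
By \eqref{eq:laplace} and dominated convergence, $t\mapsto D_w(th)$ is continuous.
So $D_w(th)=M$ for some $t\in(0,1)$.
Monotonicity of $R_r$ and \eqref{eq:relative} give $R_r(h)\le R_r(th)\le e^{-M}(1+o(1))$, uniformly in $h$.
Together with \eqref{eq:relative}, this shows that
\[
\limsup_{r\searrow0}\ \sup_{h\in H}\ \bigl|R_r(h)-e^{-D_{w(r)}(h)}\bigr|\le e^{-M}.
\]
Letting $M\to\infty$ completes the proof.
\qed

\subsection{Proof of Lemma~\ref{lem:besov}}\label{sec:proof-besov}

We may assume that $0<v\le1$. Put $t=b^{-p}$ and $\Phi(y)=-\partial_y^2\phi(b,y)/\phi(b,0)$.
Since $\phi(b,\cdot)$ is even and $C^2$,
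\begin{equation}\label{eq:taylor}
1-e^{-d(b,v)}=\int_0^v(v-y)\,\Phi(y)\ud y .
\end{equation}
Moreover, by integration by parts,
\begin{equation}\label{eq:Phi}
\phi(b,0)\,\Phi(y)=-\int e^{-t|u|^p}\rho''(u+y)\ud u=-pt\int\operatorname{sgn}(u)|u|^{p-1}e^{-t|u|^p}\rho'(u+y)\ud u .
\end{equation}
At $y=0$, this gives
\[
\Phi(0)=p^2t\,\frac{\int|u|^{2p-2}e^{-(1+t)|u|^p}\ud u}{\int e^{-(1+t)|u|^p}\ud u}=2\Psi(t).
\]
We claim that, for every $\eps>0$,
\begin{equation}\label{eq:Phidiff}
|\Phi(y)-\Phi(0)|\le C\eps\,\Psi(t)+C_\eps\,y^{p-2}\qquad(0\le y\le1).
\end{equation}
We may assume that $\eps\le1/2$.

Let $b\le1$, so that $\Psi(t)\asymp b^{p-2}$.
We have $|\rho''(u)|\le C|u|^{p-2}$ and, for $u\ne0$, $|\rho'''(u)|\le C|u|^{p-3}$.
Use the second bound if $y\le\eps|u|$ and the first bound otherwise. This gives
\[
|\rho''(u+y)-\rho''(u)|\le C\eps|u|^{p-2}+C_\eps y^{p-2}.
\]
Inserting this in the first integral of \eqref{eq:Phi} and using \eqref{eq:phi} proves \eqref{eq:Phidiff}.

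Let $b\ge1$, so that $\Psi(t)\asymp t\le1$.
The second integral of \eqref{eq:Phi} gives $|\Phi(y)-\Phi(0)|\le Cty$.
This implies \eqref{eq:Phidiff}, on distinguishing $y\le\eps$ from $y>\eps$.

By \eqref{eq:taylor} and \eqref{eq:Phidiff}, the asserted estimate holds with $1-e^{-d}$ in place of $d=d(b,v)$.
Lemma~\ref{lem:one}(d) gives $d\le Cq^*(v)=Cv^2$, and hence
\[
0\le d-(1-e^{-d})\le Cv^2(1-e^{-d})\le Cv^2\bigl(\Psi(t)v^2+v^p\bigr).
\]
Since $\Psi$ is bounded, the right-hand side is at most $\eps\Psi(t)v^2+C_\eps v^p$.
As $\eps$ is arbitrary, the lemma follows.
\qed

\end{document}
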